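# Stability of heteroclinic networks: an exact criterion for asymptotic stability, and undecidability of the weaker notions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can the stability of a robust heteroclinic network be read off from its eigenvalues by a finite criterion? We answer this question for networks whose nodes lie on the coordinate axes. For asymptotic stability the answer is yes: we give a criterion that is necessary and sufficient for generic eigenvalues, in every dimension and for every graph. For predominant and fragmentary asymptotic stability the answer is no. For one fixed network of simple cycles these properties are undecidable, and no semialgebraic criterion is correct even on a dense set of eigenvalues. We also obtain a network that attracts most nearby points, all of them along aperiodic itineraries.

## 1. Introduction

Castro and Lohse [CL] analysed simple networks in $\mathbb R^4$ and found that the stability of a network is not determined by that of its cycles. The general problem behind their work is to decide the stability of a network from its eigenvalues, as one can for a single cycle.

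### Setting

We consider
$$\dot y_j=y_jf_j(y),\qquad y\in[0,\infty)^n,\quad f\in C^1. \tag{1}$$
Every $C^2$ vector field that is equivariant under the sign changes $\mathbb Z_2^n$ has this form on the orthant. The standard examples are
$$\dot y_j=y_j\Big(1-\sum_k y_k+\sum_k a_{jk}y_k\Big),\qquad a_{kk}=0, \tag{2}$$
and the cubic system with $y_k^2$ in place of $y_k$ inside the bracket.

An **axial network** is a compact invariant set $X$ in which every orbit converges, in both time directions, to one of the *nodes* $\xi_k\in X$, $k\in I\subset\{1,\dots,n\}$. Each $\xi_k$ is a hyperbolic equilibrium on the positive $k$-th axis, attracting along that axis. Connections may have any dimension.

For $j\ne k$, the number $a_{jk}=f_j(\xi_k)$ is the eigenvalue at $\xi_k$ in direction $j$, and $a_{kk}=0$. We call $A=(a_{jk})_{j,k\in I}$ the *matrix* of $X$ and write $A_J$ for its principal submatrices. The network is *clean* if it contains the unstable manifolds of its nodes. Inequalities between vectors are componentwise.

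Let $U_\varrho$ be the $\varrho$-neighbourhood of $X$. Let $\mathcal B(U)$ be the set of points whose forward orbit stays in $U$ and converges to $X$.

- $X$ is *fragmentarily asymptotically stable* (**f.a.s.**) if $\mathcal B(U)$ has positive measure for every neighbourhood $U$.
- $X$ is *predominantly* (or *essentially*) *asymptotically stable* (**p.a.s.**) if it is asymptotically stable relative to a set whose relative measure in $U_\varrho$ tends to $1$ as $\varrho\to0$.
- $X$ **repels** if some neighbourhood contains no forward orbit in the open orthant.

A p.a.s. network is f.a.s., and a network that repels is not f.a.s.

### Previous results

For large classes of cycles, finite eigenvalue criteria are known [KM, Hof, PA, P1]. They extend to a given periodic walk on a network [P2].

For asymptotic stability of networks, cleanliness is necessary [PCL]. Hofbauer [Hof] gave sufficient conditions for attraction and for repulsion. Further sufficient conditions, mainly for unstable manifolds of dimension at most two, are in [AMY, PCL]. To my knowledge no general necessary and sufficient condition was known. Even for the Rock–Paper–Scissors–Lizard–Spock network only sufficient conditions were available [CGFL, PR].

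The weaker notions have been analysed network by network [KS, Br, CL, PR]. Bick and Lohse [BL] defined fragmentary stability of an aperiodic itinerary and left the construction of an example open.

Stability of an equilibrium of a homogeneous polynomial field was recently proved undecidable [Ko, SLL]. Reachability in replicator dynamics is also undecidable [AFP]. These results concern degenerate equilibria and individual trajectories, and do not address networks of hyperbolic saddles.

### New results

**Theorem A.** *Let $X$ be an axial network with matrix $A$.*

1. *If $X$ is clean and there are no $J$ with $|J|\ge2$ and $\tau>0$ such that $A_J\tau\ge0$, then $X$ is asymptotically stable.*
2. *If $X$ is not clean, or if $A_J\tau>0$ for some $J$ and $\tau>0$, then $X$ is not Lyapunov stable.*
3. *Suppose $\det A_J\neq0$ whenever $|J|\ge2$. Then $X$ is asymptotically stable if and only if it is clean and none of the vectors $A_J^{-1}\mathbf 1$, $|J|\ge 2$, is positive.*

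The Rock–Paper–Scissors–Lizard–Spock network is the clean network of (2) whose matrix is circulant with first row $(0,-c_A,e_B,-c_B,e_A)$, all four parameters being positive. The sufficient condition quoted in [PR] is $\min(c_A,c_B)>\max(e_A,e_B)$.

**Corollary 1.** *This network is asymptotically stable if*
$$c_A+c_B>e_A+e_B\qquad\text{and}\qquad c_A^2c_B>e_A^2e_B.$$
*It is unstable if either inequality is strictly reversed.*

For the second theorem, take $N$ triangles with vertices $b_i,p_i,q_i$, $i\in\mathbb Z/N$, and arrows
$$b_i\to p_i\to q_i,\qquad b_i\to q_i,\qquad q_i\to b_{i+1}.$$
Put $n=3N$. Let $\mathcal A$ be the set of matrices with zero diagonal, with $a_{jk}>0$ if $k\to j$ is an arrow, and with all other entries negative.

Four triangles are called *compulsory*, and the others *free*. Let $G$ be the graph obtained by deleting the shortcut $b_i\to q_i$ in the compulsory triangles. A **$G$-network** is an axial network with matrix in $\mathcal A$ that consists of the nodes and one connection in the $(y_k,y_j)$-plane for each arrow $k\to j$ of $G$. It is a finite union of simple cycles. Four nodes have a positive transverse eigenvalue, as is allowed in [CL, §5.2].

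System (2) has a $G$-network for every $A\in\mathcal A$, and so does its cubic version. Indeed, in the plane of an arrow $k\to j$, solutions are bounded, the origin repels, and $\log(y_j/y_k)$ increases at the positive rate $a_{jk}y_k-a_{kj}y_j$.

Fix a machine $\mathcal M$ that accepts $m\geq1$ if the $m$-th program outputs $1$, rejects $m$ if it outputs $0$, and otherwise runs forever. By Kleene's theorem, no computable set separates the accepted inputs from the rejected ones.

**Theorem B.** *There are a fixed graph $G$ as above and an algorithm that produces, from $m$, a rational matrix $A_m\in\mathcal A$ with the following properties.*

1. *If $\mathcal M$ accepts $m$, every $G$-network with matrix sufficiently close to $A_m$ is p.a.s.*
2. *If $\mathcal M$ rejects $m$, every $G$-network with matrix sufficiently close to $A_m$ repels.*
3. *If $\mathcal M$ does not halt on $m$, every $G$-network with matrix $A_m$ is p.a.s., but no orbit in the open orthant converges to it with an eventually periodic itinerary. In particular, none of its cycles is f.a.s. There is one aperiodic itinerary that is followed by a nonempty open subset of $\mathcal B(U)$, for every $U$.*

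**Corollary 2.** *Let $\mathcal S\subset\mathcal A$ be the set of matrices for which the $G$-network of (2) is p.a.s., or the set for which it is f.a.s.*

1. *Membership of a rational matrix in $\mathcal S$ is undecidable. No always-terminating algorithm is correct even on those rational matrices at which the answer is locally constant.*
2. *No semialgebraic set agrees with $\mathcal S$ on a dense subset of $\mathcal A$. The same holds for sets definable in any o-minimal expansion of the real field, for example by formulas involving $\exp$ and $\log$.*

The dimension in Theorem B is large and I have not optimised it. Theorem A does not cover nodes off the axes, and it leaves borderline cases within the hypersurfaces $\det A_J=0$.

The idea behind Theorem B is that the time spent at $p_i$ is the positive part of a linear function of earlier residence times. The triangles can therefore carry out a computation. Residence times grow so quickly that the nonlinear terms do not disturb it.

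## 2. Proof of Theorem A and Corollary 1

We use Hofbauer's method of averaging $\log y_j$ [Hof], on all coordinate faces at once. By Poincaré recurrence, every invariant probability measure on $X$ is a convex combination of point masses at nodes.

**Part 1.** Suppose $X$ is clean and not asymptotically stable. Then for every small $\varrho$ there is a point outside $X$ whose backward orbit lies in $\overline{U_\varrho}$. To see this, consider two cases.

- If $X$ is not Lyapunov stable, take orbits starting ever closer to $X$, and take a limit of their first exit points from $U_\varrho$.
- If $X$ is Lyapunov stable, take a point of $\omega(y)\setminus X$ for a suitable $y$ close to $X$.

Choose such points $y^\nu$ with $\varrho\to0$, all with the same support $J$. Let $\mu_\nu$ be a limit of backward time averages along the orbit of $y^\nu$. For $j\in J$, the quantity
$$\int_{-T}^0f_j\,dt=\log y_j(0)-\log y_j(-T)$$
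is bounded below, so $\int f_j\,d\mu_\nu\ge0$. A subsequence of $\mu_\nu$ converges to an invariant measure $\sum_{k\in I\cap J}\tau_k\delta_{\xi_k}$ on $X$. Hence
$$\sum_ka_{jk}\tau_k\ge0\qquad(j\in J).$$
The hypothesis, applied to the support of $\tau$, forces that support to be a single index $k$. By hyperbolicity, $a_{jk}>0$ for all $j\in J\setminus\{k\}$.

Take a small closed ball $B$ about $\xi_k$ on which these $f_j$ are positive. The backward orbits of $y^\nu$ contain points tending to $\xi_k$. These points are not in $W^u(\xi_k)\subset X$, so their backward orbits reach $\partial B$, after times tending to infinity.

A limit $z\in\partial B$ of the first exit points belongs to $X$, has support in $J$, and has its forward orbit in $B$. Hence $z_j=0$ for $j\ne k$. But a point of the $k$-th axis other than $\xi_k$ cannot converge to a node in backward time. This contradicts $z\in X$.

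**Part 2.** If $X$ is not clean, an orbit in $W^u(\xi_k)\setminus X$ violates Lyapunov stability.

Otherwise, choose a minimal $J$ admitting $\tau>0$ with $A_J\tau>0$. The next step is standard for semimonotone matrices [CPS]. Suppose $A_Jz\le0$ and $z$ has a positive entry. Put $\tau'=\tau-tz$ with $t=\min_{z_j>0}\tau_j/z_j$. Then $\tau'\geq0$, $A_J\tau'>0$, and $\tau'$ has smaller nonempty support. This contradicts minimality. So $A_Jz\le0$ implies $z\le0$, which means that
$$A_J\text{ is invertible and }A_J^{-1}\ge0\text{ entrywise.} \tag{3}$$

Put $\pi^T=\mathbf 1^TA_J^{-1}\ge0$ and $V=\sum_{j\in J}\pi_j\log y_j$. Then $V$ is bounded above near $X$. Its derivative $\phi=\sum_j\pi_jf_j$ equals $1$ at each $\xi_k$ with $k\in J$.

If $X$ were Lyapunov stable, there would be forward orbits with support $J$ in arbitrarily small neighbourhoods of $X$. Their limiting time averages satisfy $\int\phi\,d\mu\le0$. A limit of these measures is carried by the nodes $\xi_k$, $k\in J$, and so gives $\int\phi\,d\mu=1$. This is a contradiction.

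**Part 3.** A positive vector $A_J^{-1}\mathbf 1$ satisfies the hypothesis of part 2. Conversely, suppose $A_J\tau\ge0$ with $\tau>0$ and $|J|\ge2$. Adding a small positive multiple of $A_J^{-1}\mathbf 1$ to $\tau$ makes the inequality strict. Then (3) gives a subset $J'$ with $A_{J'}^{-1}\mathbf 1>0$. So if no such vector is positive, part 1 applies. ∎

**Proof of Corollary 1.** Scale the matrix so that $e_A=1$, and write $a,b,e$ for $c_A,c_B,e_B$. If $A_J\tau\ge0$ with $\tau>0$ and $|J|\geq 2$, every row of $A_J$ has a positive entry, so $J$ contains a cycle. Up to rotation, three sets remain.

For $J=\{1,2,3\}$ the inequalities are $e\tau_3\ge a\tau_2$, $\tau_1\ge a\tau_3$ and $\tau_2\ge b\tau_1$. They are unsolvable if $e<a^2b$ and strictly solvable if $e>a^2b$.

For $|J|=5$, summing the rows shows unsolvability if $e<a+b-1$. If $e>a+b-1$, then $\tau=\mathbf 1$ is a strict solution.

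It remains to exclude $J=\{1,2,3,4\}$ when $e<a^2b$ and $e<a+b-1$. The inequalities are
$$e\tau_3\ge a\tau_2+b\tau_4,\quad \tau_1+e\tau_4\ge a\tau_3,\quad \tau_2\ge b\tau_1+a\tau_4,\quad e\tau_1+\tau_3\ge b\tau_2 .$$
Eliminating $\tau_2,\tau_3$ from the first three, and from the last three, gives
$$(e-a^2b)\tau_1+(e^2-a^3-ab)\tau_4\ge0,\qquad (1+ae-ab^2)\tau_1+(e-a^2b)\tau_4\ge0 .$$
Hence $e^2>a^3+ab$ and $ab^2<1+ae$.

Using $e<a^2b$, we get $1+b/a^2<ab^2<1+a^3b$, so $a>1$. Using $e<a+b-1$, we get $b^2<e+1/a<a+b$, and then
$$a^3+ab<(a+b-1)^2<(a-1)^2+(2a-1)b+a.$$
Thus $b>a^2+1$, which contradicts $b^2<a+b$. ∎

## 3. Trajectories near a $G$-network

Call $b_i,q_i$ the *main* nodes and $p_i$ the *gates*. Fix a positive vector $g$ and a matrix $A^0\in\mathcal A$ whose entries for arrows into main nodes equal $1$. A $G$-network is *$\varepsilon$-close* if $|g_ja_{jk}-a^0_{jk}|\le\varepsilon$ for all $j,k$. We always take $\varepsilon\le1/10$. On the open orthant define the *depths* $d_j$ and the quantities $W_i$ by
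$$d_j=-g_j\log y_j,\qquad W_i=d_{b_i}+d_{q_i}-d_{p_i}.$$

From now on $|\cdot|$ is the maximum norm. Constants $C$ and those in $O(\cdot)$ do not depend on the vector field, on $g$ or on $\varepsilon$. The large constant $K$ and the small constant $c_0>0$ may depend on the vector field and on $g$.

Around each node take a box
$$B_k=\{\,|y_k-|\xi_k||\le R,\ \ y_j\le R'\text{ for }j\ne k\,\},\qquad R'\ll R\ll1.$$
The flow points inward on the two radial faces. For $j\neq k$, the function $f_j$ has the sign of $a_{jk}$ on $B_k$ and is bounded away from zero there.

Outside the boxes, $X$ consists of one compact arc for each arrow of $G$. A trajectory *follows* $X$ if it alternates between *visits* to boxes and *transits* through fixed thin tubes around these arcs. Its *itinerary* is the sequence of boxes visited. Transits take bounded time, and $d_k,d_j$ are bounded during a transit $k\to j$. All depths are bounded below.

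A trajectory in the open orthant that stays close enough to $X$ follows $X$ and makes infinitely many visits. Its complete visits are as long as we please if the neighbourhood is small enough.

For a trajectory following $X$ from time $0$, let $\tau_k$ be the time spent so far in $B_k$. Let $T=\sum_k\tau_k$, and let $\nu$ be the number of visits begun. Put
$$E=\varepsilon\,(T+|d(0)|)+K(\nu+1).$$

**Lemma 3.** *For $K$ large enough, the following hold.*

(a) $d=d(0)-A^0\tau+O(E)$.

(b) *A visit lasts at most $(d_j+K)/(1-\varepsilon)$, where $j$ is the next main node and $d_j$ is taken on entry. Hence both $E$ and $T+|d(0)|+K(\nu+1)$ grow by at most a factor $C$ per visit.*

(c) *Evaluate $W_i$ on leaving $B_{b_i}$. The time then spent at $p_i$, counted as zero if the shortcut is taken, is $(W_i)_++O(E)$. If $p_i$ is visited, then $W_i\ge-O(E)$.*

*Proof.* In $B_k$, each $y_j$ with $j\ne k$ is bounded and exponentially monotone, so its integral over a visit is bounded. The radial deviation $u=y_k-|\xi_k|$ satisfies
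$$\tfrac{d}{dt}|u|\le-c_0|u|+K\sum_{j\ne k}y_j.$$
Hence $\int|y-\xi_k|\,dt$ is bounded independently of the length of the visit. Since $f$ is locally Lipschitz, a visit of length $t$ changes $d_j$ by $-g_ja_{jk}t$ plus a bounded amount. Summing over visits and transits gives (a).

The depth of the next main node decreases at rate at least $1-\varepsilon$, up to a bounded total error. Together with (a), this gives (b).

For (c), note that $d_{b_i}$ is bounded at the exit. If the shortcut is taken, $d_{q_i}$ is bounded too, so $W_i\le O(K)$. Otherwise $d_{p_i}$ is bounded and $W_i=d_{q_i}+O(K)\ge-O(K)$. The visit to $p_i$ then lasts $(1+O(\varepsilon))d_{q_i}+O(K)$. ∎

The *clearance* of a transit $k\to j$ is the least depth of the coordinates other than $k,j$.

**Lemma 4.** *Suppose a trajectory enters $B_k$ from a transit with large clearance $\mu$. Then the visit has length $t\ge c_0\mu$, and:*

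(a) *If $k$ is $p_i$ or $q_i$, the trajectory makes the next transit, with clearance at least $c_0t$.*

(b) *Suppose $k=b_i$ and $|W_i|$ is large at the exit. The exit is towards $p_i$ if $W_i>0$ and towards $q_i$ if $W_i<0$. If that arrow belongs to $G$, the trajectory makes the transit, with clearance at least $c_0\min(t,|W_i|)$.*

*The exit point tends to $X$ as $t$ and the new clearance tend to infinity. A visit that begins and ends near $X$ stays near $X$.*

*Proof.* The expanding coordinates start at depth at least $\mu$ and lose depth at a bounded rate. The contracting coordinates gain depth at a rate bounded below. In (b), $d_{b_i}$ and one of $d_{p_i},d_{q_i}$ are bounded at the exit. The sign of $W_i$ identifies which, and the other is $|W_i|+O(K)$.

A limit of exit points lies in the plane of the arrow and has its backward orbit in $B_k$. It therefore lies on the connection, and continuous dependence gives the transit. Finally, a limit of points of such visits either lies on the incoming or outgoing connection, or has its whole orbit in $B_k$ and so equals $\xi_k$. ∎

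## 4. A machine that checks itself

To prove repulsion we must control every initial condition. So we need a machine that simulates $\mathcal M$ correctly even when started with meaningless memory. We use Hooper's idea of recursively nested simulations [Hoo] (see also [KO, BBKPT]) and give a direct construction.

### Stack machines

A stack machine has $r$ infinite stacks over $\Gamma=\{0,\dots,s-1\}$, instructions $1,\dots,s$, and a table $\operatorname{next}:\Gamma^r\to\{1,\dots,s\}$. It reads the tuple $c$ of top symbols and executes $\iota=\operatorname{next}(c)$.

Instruction $\iota$ pushes $\iota$ on stack 1, whose top symbol serves as the control state. On each other stack it does nothing, pushes a fixed symbol, or pops a fixed symbol that is on top. Instruction $s$ means "reject" and ends the run.

On one *input stack* we also allow the operations "push $0^m$" and "remove $0^m$". The latter may have any result if the stack does not begin with $0^m$.

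Every finite flow chart with these operations can be written in this form. The machine rejects whenever it meets a symbol for which the flow chart makes no provision. The numbers $r,s$ and the table do not depend on $m$.

### The program

We may assume that $\mathcal M$ works with finitely many stacks. Each starts with a bottom marker $\#$ that $\mathcal M$ never pops, and the input is $0^m$ above one of these markers. We may also assume that $\mathcal M$ logs each step on one stack. The top of the log determines its state and allows its last step to be undone.

Our machine has stack 1, the stacks of $\mathcal M$, a stack of return addresses, and two stacks $\mathsf L,\mathsf R$. The names $\mathsf L$ and $\mathsf R$ are exchanged at every call and every return. From control state $0$ the machine restarts.

> **Restart.** Push $\#$ on stacks $2,\dots,r$ and reset the names $\mathsf L,\mathsf R$. Repeat forever: push $0$ on $\mathsf L$; call Sim.
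>
> **Sim.**
> 1. Push $\#$ on $\mathsf L$ and on the stacks of $\mathcal M$. Push $0^m$ on the input stack.
> 2. While the top of $\mathsf R$ is $0$: call Sim; *check*; move a $0$ from $\mathsf R$ to $\mathsf L$; perform one step of $\mathcal M$. If $\mathcal M$ accepts, restart. If it rejects, reject.
> 3. While the top of $\mathsf L$ is $0$: undo one step of $\mathcal M$; move a $0$ from $\mathsf L$ to $\mathsf R$; call Sim; *check*.
> 4. Remove $0^m$. Pop $\#$ from $\mathsf L$ and from the stacks of $\mathcal M$. Return.

Here *check* means: reject unless the top of $\mathsf R$ is $0$. A run may begin with arbitrary stack contents. The *standard run* begins with all stacks full of zeros.

**Lemma 5.**

(a) *If $\mathcal M$ rejects $m$, there is no infinite run.*

(b) *If $\mathcal M$ does not halt on $m$, no infinite run has an eventually periodic instruction sequence.*

(c) *If $\mathcal M$ does not reject $m$, the standard run is infinite and never pops an original symbol. If $\mathcal M$ accepts $m$, its instruction sequence is periodic and every stack grows over a period.*

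*Proof.* The *size* of a call or a return is the number of leading zeros on the callee's $\mathsf R$ at that moment.

By induction on $k$, a call of size $k<\infty$ does the following, unless it is interrupted by a restart or a rejection. It makes calls of sizes $0,1,\dots,k-1,k-1,\dots,0$. It performs the first $k$ steps of $\mathcal M$ on input $m$. It returns with stacks $2,\dots,r$ restored. An uninterrupted call of infinite size makes calls of every finite size. Any verdict of $\mathcal M$ reached inside a call made during the run is the true verdict on $m$.

After a restart the machine reads only symbols pushed from then on, so it repeats the standard run. That run makes calls of sizes $1,2,\dots$ until a verdict is reached. This proves (c).

We claim that an infinite run without restarts makes calls of unbounded size. Suppose not. Then every call returns with the stacks restored, so we may regard each call as a single null step. The main loop is never entered, and the loops in lines 2 and 3 terminate. Hence the run executes infinitely many returns that match no call made during the run.

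Consider such a return, of size $j$. Afterwards $\mathsf L$ has $j$ leading zeros, and $\mathsf R$ has at least one because of the check. Lines 2 and 3 preserve the total number of leading zeros on $\mathsf L$ and $\mathsf R$, and end with none on $\mathsf L$. So the next unmatched return has size at least $j+1$. If $j\ge1$, a call of size at least $j-1$ is made on the way. This contradiction proves the claim.

If $\mathcal M$ rejects $m$, every sufficiently large call rejects, and so does the standard run. This gives (a).

If $\mathcal M$ does not halt, every infinite run contains completed calls of unbounded size. The height of the return stack therefore makes arbitrarily high excursions that come back to their starting level. For an eventually periodic instruction sequence, that height is a linear function of time plus a bounded function, which excludes such excursions. This gives (b). ∎

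### Encoding by real numbers

Fix positive rationals $\rho,\beta$ with
$$16\rho\,(1+s+\dots+s^{r-1})\le1,\qquad s\beta\le\rho.$$
Encode "push $a$" by $x\mapsto a+\beta x$, and "pop $a$" by its inverse. Encode the two input operations by multiplication by $\beta^{\pm m}$.

Each instruction becomes an invertible affine map $F_\iota$ of $\mathbb R^r$. Put $F_0=\mathrm{id}$ and $\kappa=\beta^{-m}$. The linear parts of $F_\iota^{\pm1}$ have norm at most $\kappa$, and $|F_\iota^{\pm1}(x)|\le2s\kappa$ when $|x|\le s$.

For $c\in\Gamma^r$ let $Z_c(t)$ be the cube $\{|x-c|\le t\}$. A *real run* is an infinite sequence with
$$x_k\in Z_{c_k}(4\rho),\qquad x_{k+1}=F_{\operatorname{next}(c_k)}(x_k).$$

A real run gives an infinite run of the machine with the same instructions. To see this, decode a number $x$ within $4\rho$ of $a\in\Gamma$ as the symbol $a$ followed by the decoding of $(x-a)/\beta$. Decode every other number as $111\ldots$. The affine operations then act as the stack operations they encode.

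If $\mathcal M$ does not reject $m$, the standard run gives a real run $\bar x_k\in Z_{\bar c_k}(\rho)$ with $\bar x_0=0$. Let $D_{k,j}$ be the linear part of the composition of its instructions from step $j$ to step $k$. It is diagonal, and each entry is $\beta$ raised to the change in height of the corresponding stack. By Lemma 5(c),
$$\|D_{k,j}\|\le\kappa^j,\qquad\text{and}\qquad \sup_k\sum_{j\le k}\|D_{k,j}\|<\infty\ \text{ if $\mathcal M$ accepts $m$.} \tag{4}$$

## 5. Construction of the matrices

### A second-order recurrence

Let $\Lambda$ be a large rational number, specified below.

**Lemma 6.** *One can compute rational affine functions $\lambda_1,\dots,\lambda_l$ on $\mathbb R^r$ and coefficients $\alpha_i\in\mathbb Q^r$, $\alpha_i'\in\mathbb Q$ such that*
$$P=\sum_i\alpha_i(\lambda_i)_+\qquad\text{and}\qquad Q=\sum_i\alpha'_i(\lambda_i)_+$$
*have the following properties.*

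- *On $Z_c(4\rho)$, $P=F_{\operatorname{next}(c)}-\Lambda^{-2}F_{c^{(1)}}^{-1}$, where $c^{(1)}$ is the first entry of $c$.*
- *$Q\le1$ everywhere, $Q=1$ on the cubes $Z_c(2\rho)$, and $Q\le-1$ outside the cubes $Z_c(4\rho)$.*
- *$|\lambda_i|\ge\rho$ on every $Z_c(2\rho)$.*

*The number $l$ and the coefficients $\alpha_i,\alpha_i'$ do not depend on $m$ or $\Lambda$.*

*Proof.* Let $\psi:\mathbb R\to[0,2]$ vanish within $3\rho$ of $\Gamma$, equal $2$ at distance at least $4\rho$ from $\Gamma$, and be linear in between. Put $Q(x)=1-\sum_a\psi(x^{(a)})$. This is a linear combination of $(1)_+$ and the functions $(x^{(a)}-t)_+$, where $t$ runs over the corners of $\psi$.

The function $\operatorname{ind}(x)=\sum_as^{a-1}x^{(a)}$ numbers $\Gamma^r$ by $0,\dots,s^r-1$. On $Z_c(4\rho)$ it differs from $\operatorname{ind}(c)$ by at most $1/4$.

Fix a coordinate of $P$. Let $\phi_j$ be the affine function prescribed on cube number $j$, and put $\phi_{-1}=0$. Let $\chi_j=\Theta\,(\operatorname{ind}-j+\tfrac12)$, where $\Theta/4\ge1+|\phi_j-\phi_{j-1}|$ on $[-s,s]^r$ for all $j$. Use the function
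$$\sum_j\big[(\chi_j+\phi_j-\phi_{j-1})_+-(\chi_j)_+\big].$$
On cube number $i$, both arguments in the $j$-th term are at least $1$ if $j\le i$, and at most $-1$ if $j>i$. The sum telescopes to $\phi_i$. ∎

Put $N=2l+4$ and take
$$\Lambda\ge\max\big(4^{2N+1},\ 2000\,s\kappa^2/\rho\big). \tag{5}$$
Combining a map with its inverse in a second-order recurrence is a device of McMillan [Mc]. It gives the following.

**Lemma 7.** *Let $(x_k,\zeta_k)_{k\in\mathbb Z}$ be bounded and satisfy*
$$x_{k+1}=\Lambda^{-2}x_{k-1}+P(x_k),\qquad \zeta_k=\Lambda^{-1}\zeta_{k-1}+Q(x_k),\qquad\zeta_k\ge0. \tag{6}$$
*Then $(x_k)$ is a real run.*

*Proof.* Boundedness and $Q\le1$ give $\zeta_k\le\Lambda/(\Lambda-1)$. Hence $Q(x_k)\ge-1/(\Lambda-1)>-1$, so $x_k$ lies in a cube $Z_{c_k}(4\rho)$. Put $\iota_k=\operatorname{next}(c_k)$ and
$$\Delta_{k+1}=x_{k+1}-F_{\iota_k}(x_k)=\Lambda^{-2}\Big(x_{k-1}-F_{c_k^{(1)}}^{-1}(x_k)\Big).$$
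Then $|\Delta_{k+1}|\le3s\kappa\Lambda^{-2}\le\rho$. The first coordinate of $x_k$ is therefore within $2\rho$ of $\iota_{k-1}$, which forces $c_k^{(1)}=\iota_{k-1}$. Thus
$$\Delta_{k+1}=-\Lambda^{-2}DF_{\iota_{k-1}}^{-1}\Delta_k.$$
Since $\kappa\Lambda^{-2}<1$ and $\Delta_k$ is bounded on $\mathbb Z$, all $\Delta_k$ vanish. ∎

### The network

Arrange the triangles in the following order.

- Triangle 1 is the *clock* and triangle 2 is the *guard*.
- *Block 0* consists of free triangles $(0,1),\dots,(0,l)$, followed by a *test* triangle.
- *Block 1* consists of free triangles $(1,1),\dots,(1,l)$, followed by a *test* triangle.

The clock, the guard and the two tests are compulsory. This fixes $G$, independently of $m$.

For $e\in\{0,1\}$, define linear functions of the vector $\tau$ of residence times by
$$\sigma=(\Lambda^2-1)\tau_{p_1},\qquad v^{1-e}=\Lambda\sum_i\alpha_i\tau_{p_{(e,i)}},\qquad z=\sum_{e,i}\alpha_i'\tau_{p_{(e,i)}}.$$
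Let $\hat\lambda_i(t,v)=t\lambda_i(v/t)$ be the linear form that homogenises $\lambda_i$. For a small rational $\delta\in(0,\frac12]$, assign a linear form to each triangle:
$$w_1=\sigma,\qquad w_2=\sigma-\delta T,\qquad w_{\rm test}=z,\qquad w_{(e,i)}=\hat\lambda_i(\Lambda^e\sigma,v^e).$$
Write $w_i=\sum_jw_{ij}\tau_j$. Choose a rational $H\ge2+\max|w_{ij}|$, valid for all such $\delta$.

Define $A^0$ as follows.

- In the row of a main node, put $0$ on the diagonal and $1$ for each incoming arrow, including deleted shortcuts. Put $-2$ in the other main columns and $-H$ in the other gate columns, with the exception $a^0_{b_ip_i}=-1-w_{ip_i}$.
- Row $p_i$ is the sum of row $b_i$, row $q_i$ and $w_i$.

We check that $A^0\in\mathcal A$. We have $w_{ip_i}\in\{\Lambda^2-1,-\delta,0\}$, so $a^0_{b_ip_i}<0$, and $a^0_{p_ip_i}=0$. For main $j$ we have $w_{ij}\in\{0,-\delta\}$. So row $p_i$ is at least $1-\delta$ in column $b_i$ and at most $-1$ in the other main columns. In the other gate columns it equals $-2H+w_{ij}<0$.

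Finally, take a small $\eta>0$ and a rational vector $g$ with
$$g_j\in(1-\eta,1)\ \text{ for main nodes of compulsory triangles},\qquad g_j\in(0,\eta)\ \text{ otherwise}. \tag{7}$$
Put
$$A_m=\operatorname{diag}(g)^{-1}A^0.$$
The choices of $\delta$, $\eta$ and $g$ are completed in Section 7.

### What a trajectory computes

By Lemma 3(a) and the definition of row $p_i$, a trajectory that follows an $\varepsilon$-close network satisfies
$$W_i=W_i(0)+w_i(\tau)+O(E). \tag{8}$$

After the first visit to $p_1$, call the successive passages through blocks *stages* $k=0,1,\dots$. Stage $k$ uses block $e\equiv k\pmod 2$. During it, $\sigma$ and $v^e$ are constant. Put
$$\sigma_k=\Lambda^e\sigma,\qquad x_k=v^e/\sigma_k.$$
Let $z_k$ be the value of $z$ at the end of the stage. Let $E_k$ be the value of $E$ at its start, plus the maximum of $|W_i(0)|$ over the free triangles. By Lemma 3(b), $E=O(E_k)$ until stage $k+1$ starts.

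By (8), at the free triangle $(e,i)$ we have
$$W_{(e,i)}=\sigma_k\lambda_i(x_k)+O(E_k). \tag{9}$$
Lemma 3(c) now gives
$$\sigma_{k+1}x_{k+1}=\sigma_{k-1}x_{k-1}+\Lambda\sigma_kP(x_k)+O(E_k), \tag{10}$$
$$z_k=z_{k-1}+\sigma_kQ(x_k)+O(E_k), \tag{11}$$
$$\sigma_{k+1}=\begin{cases}\Lambda\sigma_k,&k\text{ even},\\ \Lambda\sigma_k+(\Lambda^2-1)W_1(0)+O(E_k),&k\text{ odd}.\end{cases} \tag{12}$$
For $k=0$, the first terms on the right of (10) and (11) mean the values of $v^1$ and $z$ at the start of stage 0.

## 6. Repulsion and aperiodicity

In this section constants may depend on all of $A^0$, including $\delta$.

Let $X$ be $\varepsilon$-close, with $\varepsilon>0$ small. Choose $U$ so small that trajectories in $U$ follow $X$ and their complete visits last at least $K/\varepsilon$. Suppose a forward orbit in the open orthant stays in $U$.

Since $T\to\infty$, eventually $|d(0)|\le\varepsilon T$ and $E_k=O(\varepsilon T)$. The guard is compulsory, so (8) and Lemma 3(c) give
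$$\sigma-\delta T\ge-O(\varepsilon T)$$
whenever the trajectory leaves $b_2$. With Lemma 3(b), it follows that $T=O(\sigma_k)$ during stage $k$. Hence $E_k=O(\varepsilon\sigma_k)$, and both $x_k$ and $\zeta_k=z_k/\sigma_k$ are $O(1)$.

The tests are compulsory, so $\zeta_k\ge-O(\varepsilon)$. By (12), $\sigma_{k+1}/\sigma_k=\Lambda+O(\varepsilon)$. Dividing (10) by $\sigma_{k+1}$ and (11) by $\sigma_k$, we see that (6) holds up to errors $O(\varepsilon)$ for all large $k$.

**Proof of Theorem B(2).** If the statement fails, such orbits exist for a sequence of networks with $\varepsilon\to0$. Shift the index $k$ far along each orbit and pass to a diagonal subsequence. The limit is a bounded solution of (6) on $\mathbb Z$. By Lemma 7 it is a real run, contradicting Lemma 5(a). ∎

**Proof of aperiodicity in Theorem B(3).** Let $\varepsilon=0$, and let an orbit in the open orthant converge to $X$. Its visit lengths tend to infinity, so $\nu=o(T)$. The argument above gives (6) with errors $o(1)$.

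Suppose the itinerary is eventually periodic. Take a limit of shifts by multiples of the period. By Lemma 7 the limit is a real run. On each cube $Z_c(4\rho)$, the functions $\chi_j$ of Lemma 6 are bounded away from zero, and their signs determine $c$. By (9) and Lemma 3(c), the itinerary records these signs. So the limit run has a periodic instruction sequence, contradicting Lemma 5(b). ∎

## 7. Attraction

Assume that $\mathcal M$ does not reject $m$. Let $X$ be $\varepsilon$-close, where $\varepsilon$ is small if $\mathcal M$ accepts $m$, and $\varepsilon=0$ otherwise.

In this section the constants in $O(\cdot)$ may depend on $m,\Lambda,\Theta,H$, but not on $\delta,\eta,g,\varepsilon$ or the stage $k$. They come from finitely many explicit linear estimates, so they are computable. We choose $\delta$, then $\eta$, then $g$, then $\varepsilon$. Only the choice of $\varepsilon$ depends on the computation of $\mathcal M$. In particular, $A_m$ is computable from $m$.

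For an arrow $\gamma$ of $G$, let $g^\gamma$ be $g$ with the entries at both ends of $\gamma$ replaced by zero.

**Proposition 8.** *Fix a neighbourhood $U$ of $X$, a compact arc of the connection $\gamma$, and a constant $K'$. Let $h$ be large. Then every point within $e^{-h}$ of the arc that satisfies $|d-hg^\gamma|\le K'$ belongs to $\mathcal B(U)$. Its itinerary from $\gamma$ onwards depends only on $\gamma$.*

*Proof.* After flowing for a bounded time, we may assume that the trajectory starts in the transit $\gamma$. Measure all depths and times in units of $h$. Then $K$ becomes $K/h$, and $d(0)\to g^\gamma$ as $h\to\infty$. We may assume $K/h\le\eta$ and $\varepsilon\le\eta$.

No arrow of $G$ joins the two main nodes of a compulsory triangle. So (7) gives
$$\tfrac12\le W_i(0)\le2\quad(i\text{ compulsory}),\qquad |W_i(0)|\le2\eta\quad(i\text{ free}).$$

We will show that, on each exit from a node $b_i$,
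$$|W_i|\ge c_0(1+\sigma),\qquad\text{with }W_i>0\text{ if $i$ is compulsory}. \tag{13}$$
As long as (13) holds, Lemma 4 keeps the trajectory following $X$. Indeed, in the original units the clearance starts at order $h$. Its lower bound loses at most a constant factor per visit. Once per circuit it is restored to order $h(1+\sigma)$ by the visit to $p_1$. We may therefore use (8)–(12) inductively, one visit at a time.

**Before stage 0.** There are boundedly many visits, so $T=O(1)$ and $E=O(\varepsilon+K/h)$. Each free triangle is passed at most once, and while $\sigma=0$. By (8) and induction, the times spent at free gates are $O(\eta)$. So $v^0,v^1,z=O(\eta)$. At a compulsory triangle,
$$W_i\ge\tfrac12-O(\eta)-O(\delta)\ge\tfrac14.$$

At a free triangle, $W_i$ differs by $O(\varepsilon+K/h)$ from the value obtained by dropping the errors in (8) and Lemma 3(c), with initial depths $g^\gamma$. That value is $-g_{p_i}$ plus a rational piecewise linear function of the other entries of $g$. There are finitely many pairs $(\gamma,i)$. So these values are all nonzero for an open dense set of $g$, and a suitable rational $g$ can be found by search. Fix one.

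Then (13) holds before stage 0, for small $\varepsilon$ and large $h$. Moreover,
$$\sigma_0=(\Lambda^2-1)\big(W_1(0)+O(\eta)\big)\ge\Lambda^2/4,\qquad |x_0|=O(\eta)\le\rho/4.$$

**Induction on the stage.** Let $T_k$ be the value of $T$ at the start of stage $k$. We prove
$$\sigma_k\ge\tfrac{\Lambda}{2}\,\sigma_{k-1}\ \ (k\ge1),\qquad T_k\le C_*\sigma_k,\qquad|x_k-\bar x_k|\le\rho, \tag{14}$$
where $C_*$ is fixed in Step 2.

Assume (14) up to $k$, and put $\vartheta=4/\Lambda$. Then $\sigma_k\ge(\Lambda/2)^{k+2}$, and $\nu=O(k+1)$. Therefore
$$E_k/\sigma_k=O\big(C_*\varepsilon+\eta\,\vartheta^{k+1}\big), \tag{15}$$
which is as small as we please, uniformly in $k$.

*Step 1: the decisions up to stage $k+1$.* We have $x_k\in Z_{\bar c_k}(2\rho)$.

- At a free triangle, (9) gives $|W_i|\ge\rho\sigma_k/2$. The sign is determined by $\bar c_k$.
- Since $Q(x_j)=1$ for $j\le k$, (11) gives $\sigma_k/2\le z_k\le3\sigma_k$. So $W_i\ge\sigma_k/4$ at the test.
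- If $k$ is odd, the clock comes next, and $W_1\ge\sigma-O(E_k)\ge\sigma/2$.
- At the guard, Lemma 3(b) gives $T=O(C_*\sigma_k)$. So $W_2\ge\sigma/2$ if $\delta$ is small in terms of $C_*$.

Thus (13) holds until stage $k+1$ starts. Since $W_1(0)>0$, (12) gives $\sigma_{k+1}\ge\frac\Lambda2\sigma_k$.

*Step 2: the elapsed time.* Split $T=T'+T''$ into time at main nodes and time at gates. By (8) and Lemma 3(c), each gate visit between the starts of stages $j$ and $j+1$ lasts $O(\sigma_j)$. This uses only the smallness of (15), so the constant does not depend on $C_*$. Hence $T''=O(\sigma_k)$ until stage $k+1$ starts.

For a main node $j$, Lemma 3(a) gives $d_j\le2+2T'+HT''+O(E)$. By Lemma 3(b), a visit to a main node therefore lasts at most $3T'+O(\sigma_k)$ when $\varepsilon$ is small. At most $2N$ such visits occur between the starts of consecutive stages. So
$$T'_{k+1}\le4^{2N}T'_k+O(\sigma_k).$$
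By (5),
$$T'_{k+1}/\sigma_{k+1}\le\tfrac12\,T'_k/\sigma_k+O(1).$$
This bounds $T_{k+1}/\sigma_{k+1}$ by a constant that is independent of $k,\delta,\eta$. We take that constant as $C_*$.

*Step 3: accuracy.* Put $\omega_k=\Lambda\sigma_k/\sigma_{k+1}$. By (12) and (15), for small $\eta$,
$$|\omega_k-1|\le 8(2/\Lambda)^{k+1}+O(E_k/\sigma_k)\le8\vartheta^{k+1}+O(\varepsilon).$$
Dividing (10) by $\sigma_{k+1}$ gives
$$x_{k+1}=\Lambda^{-2}\omega_{k-1}\omega_k\,x_{k-1}+\omega_kP(x_k)+O(\varepsilon+\eta\vartheta^{k+1}).$$
For $k=0$ the first term is absorbed in the error, and we set $x_{-1}=0$. Since $|x_{k-1}|\le s$ and $|P(x_k)|\le3s\kappa$, for small $\eta$ we obtain
$$x_{k+1}=\Lambda^{-2}x_{k-1}+P(x_k)+u_k,\qquad|u_k|\le30s\kappa\,\vartheta^{k+1}+O(\varepsilon).$$

Let $\bar\iota_j$ be the instructions of the standard run, with $\bar\iota_{-1}=0$. Put $\Delta_j=x_j-F_{\bar\iota_{j-1}}(x_{j-1})$, so that $\Delta_0=x_0$. For $j\le k$ we have $x_j\in Z_{\bar c_j}(2\rho)$ and $\bar c_j^{(1)}=\bar\iota_{j-1}$. The formula for $P$ gives
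$$\Delta_{j+1}=-\Lambda^{-2}DF_{\bar\iota_{j-1}}^{-1}\Delta_j+u_j.$$
As $\kappa\Lambda^{-2}\le\vartheta/2$, it follows that $|\Delta_j|\le60s\kappa\vartheta^j+O(\varepsilon)$ for $1\le j\le k+1$.

Now $x_{k+1}-\bar x_{k+1}=\sum_{j\le k+1}D_{k+1,j}\Delta_j$. By (4),
$$|x_{k+1}-\bar x_{k+1}|\le\frac\rho4+60s\kappa\sum_{j\ge1}(\kappa\vartheta)^j+O(\varepsilon)\sum_{j\le k+1}\|D_{k+1,j}\|.$$
The second term is at most $\rho/4$ by (5). The third vanishes if $\varepsilon=0$. If $\mathcal M$ accepts $m$, then by (4) it is at most $\rho/2$ for small $\varepsilon$, uniformly in $k$. This completes the induction.

So (13) always holds, and the signs depend only on $\gamma$ and on the standard run. In the original units, visit lengths and clearances in stage $k$ are at least $c_0h\sigma_k$. By Lemma 4, for large $h$ the trajectory stays in $U$ and converges to $X$. ∎

**End of the proof of Theorem B.** The network is a finite union of curves of finite length. Discard from $U_{e^{-h}}$ the points close to a node. Discard also the points at which some coordinate transverse to the plane of the nearby connection is smaller than a fixed small multiple of $e^{-h}$. The discarded proportion can be made arbitrarily small, uniformly for large $h$.

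The remaining points satisfy the hypothesis of Proposition 8. So for every $U$, the relative measure of $\mathcal B(U)$ in $U_\varrho$ tends to $1$.

Let $\varrho_\nu\downarrow0$ sufficiently fast. Then $\bigcup_\nu\big(\mathcal B(U_{1/\nu})\setminus U_{\varrho_\nu}\big)$ also has relative measure tending to $1$, and $X$ is asymptotically stable relative to it. Thus $X$ is p.a.s. This proves part 1 and the stability claim in part 3.

For a fixed arrow $\gamma$, Proposition 8 gives a nonempty open subset of every $\mathcal B(U)$ with one and the same itinerary. If $\mathcal M$ does not halt, this itinerary is aperiodic by Section 6. ∎

## 8. Proof of Corollary 2

By Theorem B, $A_m$ is interior to $\mathcal S$ if $m$ is accepted, and interior to the complement of $\mathcal S$ if $m$ is rejected. An algorithm as in part 1 would therefore separate the accepted inputs from the rejected ones, which is impossible.

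For part 2 we use two standard facts about o-minimal structures [vdD]:

- A definable set and its complement cannot both be dense in a nonempty open set.
- In a definable family of subsets of $\mathbb R$, the number of connected components is bounded.

Suppose a definable set $\Sigma$ agrees with $\mathcal S$ on a dense set. Let $\Sigma'$ be the interior of its closure. By the first fact, $\Sigma'$ contains every matrix constructed for an accepted input and none constructed for a rejected input. This holds for every admissible choice of the constants in the construction.

Given $m_0$, we can choose the same $\Lambda,\Theta,H,\delta,\eta,g$ for all $m\le m_0$. The coefficients of $F_\iota^{\pm1}$ are affine in $\beta^m$ and $\beta^{-m}$, and hence so are those of $\lambda_i$ and $A^0$. The resulting matrices therefore lie on one curve
$$\theta\mapsto M_0+\theta M_1+\theta^{-1}M_2,$$
at the parameter values $\theta=\beta^m$.

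The accepted and rejected sets are disjoint and both infinite. As $m_0\to\infty$, such curves therefore enter and leave $\Sigma'$ an unbounded number of times. This contradicts the second fact, applied to the family parametrised by $(M_0,M_1,M_2)$. ∎
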